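\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The precise delay of fronts in the non-local Fisher-KPP equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how far the front of a solution of the non-local Fisher-KPP equation lags behind $\sqrt2t$. Penington, and Bouin, Henderson and Ryzhik, found the order of this delay when the competition kernel $\phi$ has a power tail. We show that Bramson's formula $\sqrt2t-\frac3{2\sqrt2}\log t+O(1)$ holds if and only if $\int_0^\infty x^2\phi(x)dx<\infty$. For heavier tails we express the delay through the heat kernel of a Schr\"odinger operator whose potential is the tail of $\phi$. Under a stability condition, which holds for all positive definite kernels and for any kernel when the growth rate is small, this formula is asymptotically exact. Its error is bounded if the tails are $O(r^{-\alpha})$ for some $\alpha>1$. For power tails we compute the coefficients in closed form.
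\end{abstract}
\maketitle

\section{Introduction}
The non-local Fisher-KPP equation
\begin{equation}\label{eq:mu}
\frac{\partial u}{\partial t}=\tfrac12\Delta u+\mu u(1-\phi*u),\qquad t>0,\ x\in\R,
\end{equation}
describes a population whose members diffuse, reproduce at rate $\mu>0$, and compete at a distance according to the kernel $\phi$. Replacing $\phi*u$ by $u$ gives the classical Fisher-KPP equation. Unlike that equation, \eqref{eq:mu} has no comparison principle, and its steady state $1$ may be unstable. We refer to \cite{BNPR,HR} for background.

The function $u(t/\mu,x/\sqrt\mu)$ solves \eqref{eq:mu} with growth rate $1$ and kernel $\phi_\mu(x)=\mu^{-1/2}\phi(x/\sqrt\mu)$. We therefore work with the problem
\begin{equation}\label{eq:main}
\frac{\partial u}{\partial t}=\tfrac12\Delta u+u(1-\phi*u),\qquad u(0,\cdot)=u_0 .
\end{equation}
Our standing assumptions are those of \cite{Pen}. The kernel satisfies
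\begin{equation}\label{eq:phi}
\phi\ge0,\qquad\int_\R\phi=1,\qquad \phi\ge\eta\text{ a.e.\ on }(-\sigma,\sigma)\text{ for some }\eta>0,\ \sigma\in(0,1].
\end{equation}
The initial condition $u_0\in L^\infty(\R)$ is non-negative, is not a.e.\ zero, and vanishes on a right half-line. After a translation we take this half-line to be $[0,\infty)$. We call $u_0$ \emph{front-like} if $\liminf_{x\to-\infty}u_0(x)>0$. The solution is bounded \cite[Theorem 1.2]{HR}, and we set
\[
M=\max(1,\sup u),\qquad \Phi(r)=\int_r^\infty\phi(x)dx .
\]

We say that the front \emph{lies between} $X_-(t)$ and $X_+(t)$ if
\[
\liminf_{t\to\infty}\inf_{x\in[0,X_-(t)]}u(t,x)>0\quad\text{and}\quad\lim_{t\to\infty}\sup_{x\ge X_+(t)}u(t,x)=0 .
\]
It is \emph{at} $\sqrt2t-(1+o(1))d(t)$ if this holds with $X_\pm=\sqrt2t-(1\mp\epsilon)d(t)$ for every $\epsilon>0$. It is \emph{at} $X(t)+O(1)$ if the first condition holds with $X_-=X-K$ for some constant $K$, and the second holds whenever $X_+-X\to\infty$.

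For the classical equation, Bramson \cite{Bra} proved that the front is at $\sqrt2t-\frac3{2\sqrt2}\log t+O(1)$. For \eqref{eq:main}, the speed $\sqrt2$ is due to Hamel and Ryzhik \cite{HR}. Penington \cite{Pen} obtained Bramson's formula with an error $O((\log\log t)^3)$ when $\Phi(r)=O(r^{-\alpha})$ for some $\alpha>2$. When $\Phi(r)\asymp r^{-\alpha}$ with $\alpha\in(0,2)$, she showed that the delay is $t^{\beta+o(1)}$, where
\[
\beta=\frac{2-\alpha}{2+\alpha}.
\]

The most precise results known to us are those of Bouin, Henderson and Ryzhik \cite{BHR}, for even, bounded, continuous kernels and front-like data. They reduced the error to $O(1)$ for $\alpha>2$. They also bounded the delay between two unspecified multiples of $\log t$ for $\alpha=2$, and of $t^\beta$ for $\alpha<2$. Bouin and Henderson \cite{BH} later found sharp constants for a related \emph{local} equation with a logarithmically singular nonlinearity: explicitly, with bounded error, for $\alpha=2$, and to leading order, through an ODE, for $\alpha<2$. That equation has a comparison principle, and their theorem does not determine the constants for \eqref{eq:main}.

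\subsection{Main results}
The first result identifies exactly the kernels for which Bramson's formula is valid. It needs no assumptions beyond the standing ones.

\begin{thm}\label{thm:iff}
The front is at $\sqrt2t-\frac3{2\sqrt2}\log t+O(1)$ if and only if $\int_0^\infty x^2\phi(x)dx<\infty$. If the integral is infinite, then for every $K$,
\[
\liminf_{t\to\infty}\ \inf_{x\in[0,\sqrt2t-\frac3{2\sqrt2}\log t-K]}u(t,x)=0 .
\]
\end{thm}

For heavier tails, let $p_t(x,y)$ be the heat kernel of $\frac12\Delta-\Phi$ on $(0,\infty)$ with a Dirichlet condition at $0$, and put
\[
\ell(t)=-\log p_t(1,1).
\]
Proposition~\ref{prop:Lambda} shows that, for every kernel,
\begin{equation}\label{eq:explicit}
\ell(t)=\inf_{R\ge0}\Big\{t\Phi(R)+2\sqrt2\int_0^R\sqrt{\Phi(y)-\Phi(R)}\,dy\Big\}+O(\log t).
\end{equation}
The exact delay depends on the population behind the front, which we control under the stability condition
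\begin{equation}\label{eq:S}
\operatorname{Re}\hat\phi(\xi)+\frac{\xi^2}{2M^2}>0\quad\forall\xi\in\R,\qquad\text{where }\hat\phi(\xi)=\int_\R e^{-i\xi x}\phi(x)dx.\tag{S}
\end{equation}
This holds whenever $\operatorname{Re}\hat\phi\ge0$. By Lemma~\ref{lem:smallmu}, it also holds after rescaling for \emph{any} given kernel in \eqref{eq:mu}, provided $\mu$ is small.

The next result locates the front up to a bounded error. No regularity of the tail is required.

\begin{thm}\label{thm:bounded}
Suppose that \eqref{eq:S} holds, that $\Phi(r)=O(r^{-\alpha})$ for some $\alpha>1$, and that $\int_{-\infty}^{-r}\phi=O(1/r)$. Then the front is at $X(t)+O(1)$, where
\[
X(t)=\sqrt2t-\tfrac1{\sqrt2}\ell(t).
\]
More precisely, there is $C<\infty$ such that for all large $t$,
\[
u(t,X(t)+y)\le Ce^{-y}\quad\forall y\ge0,\qquad |u(t,X(t)-y)-1|\le Cy^{-2/3}\quad\forall y\in(0,X(t)].
\]
\end{thm}

To leading order, the same formula holds for arbitrary tails.

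\begin{thm}\label{thm:general}
Suppose that $u_0$ is front-like, or that $\int_0^t\Phi=o(\ell(t))$. Then there are constants $0<c_1<c_2$ such that the front lies between $\sqrt2t-c_2\ell(t)$ and $\sqrt2t-c_1\ell(t)$. If \eqref{eq:S} holds, then any $c_1<1/\sqrt2<c_2$ may be used, and $u(t,\cdot)\to1$ uniformly on $[0,\sqrt2t-c_2\ell(t)]$.
\end{thm}

The last result makes these formulas explicit for power tails. For $\alpha\in(0,2)$ let
\[
c_\alpha=\frac1{\sqrt2}\,\frac{2+\alpha}{2-\alpha}\left(\sqrt{2\pi}\,\frac{\Gamma(\frac1\alpha+\frac12)}{\Gamma(\frac1\alpha)}\right)^{2\alpha/(2+\alpha)}.
\]

\begin{thm}\label{thm:power}
Suppose that \eqref{eq:S} holds and that $\Phi(r)\sim ar^{-\alpha}$, with $a>0$ and $\alpha\in(0,2]$. Let
\[
d_*(t)=\begin{cases}
c_\alpha a^{2/(2+\alpha)}t^\beta+\dfrac{2+3\alpha}{2\sqrt2\,(2+\alpha)}\log t&\text{if }\alpha<2,\\[3mm]
\dfrac{1+\sqrt{1/4+2a}}{\sqrt2}\,\log t&\text{if }\alpha=2.
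\end{cases}
\]
Then the front is at $\sqrt2t-(1+o(1))d_*(t)$. If in addition $\alpha>1$, $\Phi(r)=ar^{-\alpha}+O(r^{-\alpha-1})$ and $\int_{-\infty}^{-r}\phi=O(1/r)$, then the front is at $\sqrt2t-d_*(t)+O(1)$.
\end{thm}

\begin{remark}
The kernels $\frac\alpha2(1+|x|)^{-1-\alpha}$ are positive definite by P\'olya's criterion, so Theorem~\ref{thm:power} applies to them with $a=1/2$. For the Cauchy kernel $1/(\pi(1+x^2))$, the delay is asymptotic to $3\cdot2^{-5/6}t^{1/3}$.

We do not find the exact constants when \eqref{eq:S} fails. A non-constant positive periodic steady state has mean larger than $1$, as one sees by dividing the equation by $u$ and averaging. We therefore expect the constants to change when patterns form behind the front. We also do not prove convergence to a travelling wave.
\end{remark}

\subsection{Outline of the article}
Section~\ref{sec:prel} collects estimates valid for general kernels. Theorem~\ref{thm:iff} is proved in Section~\ref{sec:iff}, Theorems~\ref{thm:bounded} and~\ref{thm:general} in Section~\ref{sec:general}, and Theorem~\ref{thm:power} in Section~\ref{sec:power}.

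The main idea is as follows. A step function convolved with $\phi$ is a translate of $\Phi$, so $\phi*u$ can be bounded by mixtures of such translates. Translating the potential by $N$ changes $\ell(t)$ by only $o(N)$, uniformly in $t$. If the front is at most $D$ behind its predicted position, this allows us to show that it is at most $O(1)+o(D)$ behind. Hence $D$ is bounded.

Several ingredients come from earlier work. The passage from a small lower bound on $u$ to a bound on the front is Penington's \cite{Pen}. Comparison with a Dirichlet problem on a moving half-line comes from \cite{HNRR,BHR}, and the critical coefficient arises as in \cite{BH}. Positivity of $\hat\phi$ was used for steady states in \cite{BNPR}, and the entropy in Lemma~\ref{lem:deep} was used on bounded domains in \cite{Pou}. The low-energy behaviour of Schr\"odinger operators with slowly decaying potentials, of which we need a crude form in Section~\ref{sec:power}, was found by Yafaev \cite{Yaf}; see also \cite{CW} for heat kernel bounds.

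\subsection{Notation and main tools}
Under $\P_x$, the process $B$ is a Brownian motion started at $x$. We write $\ip\cdot\cdot$ for the inner product of $L^2(0,\infty)$. Positive constants $c,C$ may change from line to line. They may depend on $\phi$, $u_0$ and other fixed data, but never on the time or space variables.

We use the Feynman-Kac formula throughout. Since $0\le\phi*u\le M$, it gives
\begin{equation}\label{eq:FK}
e^{-Ms}\E_x[u(t,B_s)]\le u(t+s,x)\le e^s\E_x[u(t,B_s)].
\end{equation}
The following statement is Lemma 2.3 (with $\delta=1/2$) and Lemma 2.4 (with $c=1$) of \cite{Pen}.

\begin{prop}[Penington]\label{prop:Pen}
There are $m^*\in(0,1/2)$ and $z_0,C_1,R_1,t^*>0$ such that the following hold for $t\ge1$.
\begin{enumerate}
\item If $z\in(0,z_0)$ and $u(t,x)>z$, then $u(s,y)\ge1/2$ for some $s\in[t,t+C_1\log(1/z)]$ and $y\in[x-R_1,x+R_1]$.
\item If $u(t,x)\ge m^*$, $T\ge t^*$ and $|x'-x|\le T$, then $u(t+T,x')\ge m^*$.
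\end{enumerate}
\end{prop}

We also use Gaussian concentration \cite{Led}. If $F$ is an integrable functional of Brownian motion on $[0,s]$ such that $|F(B+\psi)-F(B)|\le K\|\psi'\|_{L^2}$ for all $\psi\in H^1(0,s)$ with $\psi(0)=0$, then
\begin{equation}\label{eq:conc}
\E_0[e^F]\le\exp(\E_0[F]+K^2/2).
\end{equation}

\section{Preliminary results}\label{sec:prel}

\subsection{The solution behind the front}
\begin{lem}\label{lem:grow}
There is $C_0<\infty$ such that if $t\ge1$, $K\ge0$ and $u(t,x)\ge e^{-K}$, then $u(t+s,x')\ge m^*$ whenever $s\ge C_0(1+K)+|x'-x|$. There is also $T_0\ge1$ such that $u(s,x)\ge m^*$ for $s\ge T_0+|x|$. If $u_0$ is front-like, this holds for $s\ge T_0+\max(x,0)$.
\end{lem}
\begin{proof}
Apply Proposition~\ref{prop:Pen}(1) with $z=\frac12\min(z_0,e^{-K})$, and then Proposition~\ref{prop:Pen}(2). The other claims follow because \eqref{eq:FK} gives $u(1,0)>0$, and gives $\inf_{x\le0}u(1,x)>0$ for front-like data.
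\end{proof}

\begin{lem}\label{lem:smallmu}
We have $M\le5\max(\|u_0\|_\infty,1/(\eta\sigma),1)$. Consequently, for fixed $\phi$ and $\|u_0\|_\infty$, condition \eqref{eq:S} holds for the kernel $\phi_\mu$ when $\mu$ is small.
\end{lem}
\begin{proof}
Following \cite{HR}, let $\bar u(t,x)$ be the average of $u(t,\cdot)$ over $[x-\sigma/2,x+\sigma/2]$. On this interval $\phi*u\ge\eta\sigma\bar u(t,x)$. Thus $\partial_t\bar u\le\frac12\Delta\bar u+\bar u(1-\eta\sigma\bar u)$, and so $\bar u\le K:=\max(\|u_0\|_\infty,1/(\eta\sigma))$.

For $t\ge1$, apply \eqref{eq:FK} over one unit of time and split $\R$ into intervals of length $\sigma$. This gives $u\le eK(1+2\sigma/\sqrt{2\pi})\le5K$. For $t\le1$ we have $u\le eK$.

The product $\eta\sigma$ is unchanged when $\phi$ is replaced by $\phi_\mu$, so $M$ is bounded uniformly in $\mu\le1$. Condition \eqref{eq:S} is automatic for $|\xi|\ge2M$, and $\hat\phi_\mu(\xi)=\hat\phi(\sqrt\mu\xi)\to1$ locally uniformly as $\mu\to0$.
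\end{proof}

Call $(t,x)$ \emph{$r$-deep} if $t\ge r+1$ and $u\ge m^*$ on $[t-r,t]\times[x-r,x+r]$. Let $\Psi(r)=\int_{|z|\ge r}\phi(z)dz$.

\begin{lem}\label{lem:deep}
Suppose that \eqref{eq:S} holds. The supremum of $|u-1|$ over all $r$-deep points tends to $0$ as $r\to\infty$. If $\Psi(r)=O(1/r)$, this supremum is $O(r^{-2/3})$.
\end{lem}
\begin{proof}
Since $\hat\phi$ is bounded and continuous, there are $\theta\in(0,1)$ and $c_0>0$ with $\operatorname{Re}\hat\phi(\xi)+\theta\xi^2/(2M^2)\ge c_0$ for all $\xi$. Let $v=u-1$ and $G=u-1-\log u$. Then $G\asymp v^2$ where $u\ge m^*$, and
\[
\partial_tG=\tfrac12\Delta G-\frac{v_x^2}{2u^2}-v\,(\phi*v).
\]
Take $L\ge1$; until $L$ is fixed, constants do not depend on it. Put $n(t,x)=\|v(t,\cdot)\|_{L^2(x-L,x+L)}\le C\sqrt L$. Let $\bar n(r)$ be the supremum of $n$ over $r$-deep points.

Let $r\ge L$, and let $(t,x_0)$ be $2r$-deep. Choose a smooth $\chi:\R\to[0,1]$, equal to $1$ on $[x_0-L/2,x_0+L/2]$ and supported in $[x_0-L,x_0+L]$, with $|\chi'|^2+|\chi''|\le CL^{-2}$. For $s\in[t-r,t]$ put $F=\chi v$ and $H(s)=\int\chi^2G\,dx\asymp\|F\|_2^2$. We have $\chi^2v_x^2\ge\theta F_x^2-C\chi'^2v^2$ and
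\[
\chi(x)\,\phi*v(x)=\phi*F(x)+\int_\R\phi(z)(\chi(x)-\chi(x-z))v(x-z)dz .
\]
Using Minkowski's inequality for the last term, we obtain
\begin{align*}
H'(s)\le{}&-\frac\theta{2M^2}\|F_x\|_2^2-\int_\R F\,(\phi*F)\,dx+CL^{-2}n(s,x_0)^2\\
&+C\|F\|_2\int_\R\phi(z)\min(1,|z|/L)\,n(s,x_0-z)dz .
\end{align*}
By Plancherel's theorem, the first two terms sum to at most $-c_0\|F\|_2^2$. The point $(s,x_0-z)$ is $r$-deep for $|z|\le r$. Put $\epsilon_L=L^{-1}+\int\phi(z)\min(1,|z|/L)dz$, which tends to $0$ as $L\to\infty$. Young's inequality then gives
\[
H'\le-cH+C\epsilon_L^2\bar n(r)^2+CL\Psi(r)^2 .
\]
Hence $H(t)\le C\epsilon_L^2\bar n(r)^2+CL(e^{-cr}+\Psi(r)^2)$.

If $(t,x)$ is $3r$-deep, we may apply this with $x_0=x\pm L/2$ and add the results. Fixing $L$ large, we find
\[
\bar n(3r)^2\le\tfrac1{10}\bar n(r)^2+C(e^{-cr}+\Psi(r)^2)\qquad\forall r\ge L.
\]
As $\bar n$ is bounded and non-increasing, $\bar n(r)\to0$. If $\Psi(r)=O(1/r)$, multiplying by $(3r)^2$ and iterating shows that $r\bar n(r)$ is bounded. Finally, $u_x$ is bounded for $t\ge1$ by Duhamel's formula, so $|v(t,x)|^3\le Cn(t,x)^2$. Both claims follow.
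\end{proof}

\subsection{A linear problem on the half-line}
Call $V:[0,\infty)\to[0,1]$ \emph{admissible} if it is continuous and non-increasing and tends to $0$. Fix such a $V$. Let
\[
S_t\psi(x)=\E_x\Big[e^{-\int_0^tV(B_s)ds}\psi(B_t);\ \min_{[0,t]}B>0\Big].
\]
In this section $p_t$ denotes the kernel of $S_t$, and $\ell_V(t)=-\log p_t(1,1)$. We write $S_t^U$ and $p_t^U$ when the potential is $U$ instead of $V$. Since $p_t\le p_t^0$, we have $\ell_V(t)\ge\frac32\log t-C$.

Let $h$ solve $h''=2Vh$ with $h(0)=0$ and $h'(0)=1$. Define
\[
b=\frac{h'}h,\qquad\Sigma(N)=\int_0^Nh^2,\qquad\omega(N)=\log\frac{\Sigma(N+1)}{\Sigma(1)}\quad(N\ge0).
\]

\begin{lem}\label{lem:h}
The function $b$ decreases to $0$, and $b(y)\ge\max(1/y,\sqrt{2V(y)})$. For $y\ge1$,
\begin{equation}\label{eq:h}
e^{\int_1^y\sqrt{2V}}\le h(y)\le Cy\,e^{\int_1^y\sqrt{2V}},
\end{equation}
where $C$ does not depend on $V$. The function $\omega$ is increasing and subadditive, and $\omega(N)=o(N)$. If $V(y)=O(y^{-\alpha})$ with $\alpha\in(1,2)$, then $b(y)=O(y^{-\alpha/2})$ and $\omega(N)=O(N^{1/2})$ at infinity.
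\end{lem}
\begin{proof}
Convexity of $h$ gives $b\ge1/y$. Also $h'(y)^2=1+\int_0^y2V(h^2)'\ge2V(y)h(y)^2$. Hence $b'=2V-b^2\le0$, and
\[
0\le b-\sqrt{2V}\le(b^2-2V)/b=-b'/b .
\]
Integrating over $[1,y]$ gives \eqref{eq:h}, because $b(y)\ge1/y$, $b(1)\le C$ and $1\le h(1)\le C$.

Since $b$ is non-increasing, $\Sigma(N)/h(N)^2=\int_0^N(h(N-r)/h(N))^2dr$ is non-decreasing. Thus $\omega$ is concave, and it is subadditive because $\omega(0)=0$. The remaining claims follow from \eqref{eq:h}, from $(y-1)b(y)\le\log h(y)$, and from $\Sigma(N)\le Nh(N)^2$.
\end{proof}

Let $Y$ be the Doob transform by $h$ of the killed Brownian motion. It is the diffusion $dY_s=b(Y_s)ds+dB_s$ on $(0,\infty)$, and we also write $\P_x$ for its law. Put
\[
f_N=h\1_{(0,N]},\qquad f=f_1,\qquad q(t)=\ip f{S_tf}.
\]
Then $S_tf_N(x)/h(x)=\P_x(Y_t\le N)$. \emph{This is non-increasing in $x$}, by coupling two copies of $Y$ when they meet. By the spectral theorem, $q$ is decreasing, log-convex, and smooth on $(0,\infty)$.

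\begin{lem}\label{lem:q}
For $N,N'\ge0$ and $t>0$,
\begin{align}
\ip{f_{N+1}}{S_tf_{N'+1}}&\le e^{\omega(N)+\omega(N')}q(t),\label{eq:J}\\
\ip f{S_t^{V(\cdot+N)}f}&\le e^{2\omega(N)}q(t).\label{eq:shift}
\end{align}
Moreover $S_tf(1)\ge cq(t)$ for $t>0$, and $q(t)\asymp S_tf(1)\asymp p_t(1,1)$ for $t\ge3$. In particular, if $U$ is admissible and $V(\cdot+N)\le U$ for some $N\ge0$, then $\ell_V\le\ell_U+O(1)$.
\end{lem}
\begin{proof}
The ratio $\ip{f_N}{S_tf_{N'}}/\Sigma(N)$ is the average of $\P_x(Y_t\le N')$ over $x\in(0,N]$ with weight $h^2$. It is therefore non-increasing in $N$. Using this and the symmetry of $S_t$ gives \eqref{eq:J}. For \eqref{eq:shift}, translate the path by $N$, use $f(x)\le f_{N+1}(x+N)$, and relax the constraint $\min B>N$ to $\min B>0$. This bounds the left side by $\ip{f_{N+1}}{S_tf_{N+1}}$.

We have $e^{-1}p_1^0\le p_1\le p_1^0$, and $p_1^0(1,y)\le Cye^{-(y-1)^2/2}$. Also $h(y)\ge y$, and $h(y)\le Cy$ on $[0,1]$. Hence
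\[
cf\le p_1(1,\cdot)\le C\sum_{N\ge1}e^{-N^2/4}f_N .
\]
By \eqref{eq:J} and the semigroup property, $S_{t+1}f(1)\asymp q(t)\asymp p_{t+2}(1,1)$. Log-convexity gives $q(t+1)\asymp q(t)$, and $S_tf(1)\ge c$ for $t\le1$. This proves the comparisons. The last claim follows from them and \eqref{eq:shift}, since the functions $f$ associated with $U$ and $V$ are comparable.
\end{proof}

We can now prove \eqref{eq:explicit}. Let
\[
\cI(R)=\int_0^R\sqrt{2(V(y)-V(R))}\,dy,\qquad\Lambda_V(t)=\inf_{R\ge0}\{tV(R)+2\cI(R)\}.
\]

\begin{prop}\label{prop:Lambda}
We have $\ell_V(t)=\Lambda_V(t)+O(\log t)$. In particular, $\ell_V(t)=o(t)$.
\end{prop}
\begin{proof}
Let $t\ge3$. Put $V_R=(V-V(R))_+$, and let $h_R$ be the function $h$ for the potential $V_R$. The constants below do not depend on $R$.

We first bound $\ell_V$ from above. For $R>t$, the inequality $\sqrt{x+\delta}-\sqrt x\ge\delta/2$, valid for $x+\delta\le1$, gives $2\cI(R)-2\cI(t)\ge t(V(t)-V(R))$. So only $R\le t$ matter in the infimum. For such $R$, let $E>0$ be the principal Dirichlet eigenvalue of $-\frac12\Delta+V_R$ on $(0,2t)$, and let $\psi$ be its eigenfunction with $\psi'(0)=1$. As $V_R=0$ on $(t,2t)$, we have $E\le\pi^2/(2t^2)$. Sturm comparison gives $\psi(1)\ge c$ and $\psi\le h_R$, so $\psi\le Cte^{\cI(R)}$ by \eqref{eq:h}. Since $V\le V(R)+V_R$, the eigenfunction expansion on $(0,2t)$ yields
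\[
p_t(1,1)\ge e^{-tV(R)-tE}\,\frac{\psi(1)^2}{\|\psi\|_2^2}\ge ct^{-3}e^{-tV(R)-2\cI(R)} .
\]

For the other direction we bound $S_tf(1)$ by splitting paths according to their maximum. By reflection, paths with maximum at least $\lfloor t\rfloor$ contribute at most $Ce^{-2(t-2)^2/t}\le Ce^{-t}\le Ce^{-\Lambda_V(t)}$.

Now take an integer $R\in[2,t]$, and consider paths with maximum in $[R-1,R)$. Along them $V=V(R)+V_R$, and they travel from $1$ to $R-1$ and back to $1$. We apply the strong Markov property, and optional stopping for the potential $V_R$ with its positive solutions $h_R$ and $\tilde h_R(y)=h_R(y)\int_y^\infty h_R^{-2}$. This bounds their contribution by
\[
Ce^{-tV(R)}\,\frac{h_R(1)}{h_R(R-1)}\cdot\frac{\tilde h_R(R-1)}{\tilde h_R(1)} .
\]
Here $\tilde h_R(1)\ge c$, and $\tilde h_R(y)\le y/h_R(y)$ because $h_R(z)/z$ is non-decreasing. Also $h_R(R-1)\ge ce^{\cI(R)}$ by \eqref{eq:h}. So the contribution is at most $Cte^{-\Lambda_V(t)}$. Summing over $R$ gives $S_tf(1)\le Ct^2e^{-\Lambda_V(t)}$, and Lemma~\ref{lem:q} completes the proof.
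\end{proof}

To estimate the effect of perturbing $V$, define
\[
\gamma_t(y)=\frac1{q(t)}\int_0^tS_sf(y)\,S_{t-s}f(y)\,ds .
\]
This is the expected occupation density under the normalised path measure corresponding to $q(t)$. By Jensen's inequality, for bounded $W$ of either sign,
\begin{equation}\label{eq:Jensen}
\ip f{S_t^{V+W}f}\ge q(t)\,e^{-\ip{\gamma_t}W}.
\end{equation}
The competition exerted by an exponential leading edge is described by
\[
W_0(y)=\int_0^\infty\phi(y-z)e^{-z}dz=\int_0^\infty e^{-N}\big(\Phi(y-N)-\Phi(y)\big)dN .
\]

\begin{lem}\label{lem:occ}
If $V=0$, then $\gamma_t(y)\le Cy$ for all $t>0$. If $V=\rho\Phi$ with $\rho\in(0,1]$, then for all $t>0$ and $N\ge0$,
\[
\ip{\gamma_t}{V-V(\cdot+N)}\le2\omega(N),\qquad\ip{\gamma_t}V\le\log\frac{q(0)}{q(t)},\qquad\ip{\gamma_t}{W_0}\le C .
\]
\end{lem}
\begin{proof}
For $V=0$ we have $q(t)\asymp(1+t)^{-3/2}$ and $S_sf(y)\le Cy(1+s)^{-3/2}$. Also $\int_0^\infty S_sf(y)ds=\int_0^12\min(x,y)x\,dx\le1$. By symmetry, $\gamma_t$ is twice the integral over $s\le t/2$, and there $S_{t-s}f(y)\le Cyq(t)$. The first claim follows.

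Let $V=\rho\Phi$. The first inequality follows from \eqref{eq:shift} and \eqref{eq:Jensen} with $W=V(\cdot+N)-V$. The second follows from \eqref{eq:Jensen} with $W=-V$.

For the third, note that $\Phi(y)-\Phi(y+\sigma)\ge\eta\sigma/2$ on $[0,\sigma/2]$. The first inequality therefore gives $\int_0^{\sigma/2}\gamma_t\le C$. Since $\gamma_t/h^2$ is non-increasing, it follows that $\int_0^{N+1}\gamma_t\le C\Sigma(N+1)$. The same monotonicity and the log-concavity of $h$ give $\gamma_t(y+N)\le h(N+1)^2\gamma_t(y)$ for $y\ge1$. Hence
\begin{align*}
\ip{\gamma_t}{\Phi(\cdot-N)-\Phi}&\le\int_0^{N+1}\gamma_t+\int_1^\infty\gamma_t(y+N)(\Phi(y)-\Phi(y+N))dy\\
&\le C\Sigma(N+1)+Ch(N+1)^2\omega(N)\le Ce^{N/2}.
\end{align*}
Integrating against $e^{-N}dN$ completes the proof.
\end{proof}

\subsection{Bounds in a moving frame}
We continue with a fixed admissible $V$. The function $-\log q$ is concave, increasing and $o(t)$. So we can choose $t_0\ge1$ such that
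\[
d(s):=\frac1{\sqrt2}\log\frac{q(t_0)}{q(t_0+s)}
\]
satisfies $0\le d'\le1/4$. Then $d$ is concave, $d(0)=0$, $d'\to0$, and $d(s)=\ell_V(s)/\sqrt2+O(1)\to\infty$. Put
\[
m(s)=\sqrt2s-d(s),
\]
so that $1.1<m'\le\sqrt2$. For a constant $A\ge0$, direct computation shows that
\begin{equation}\label{eq:w}
w(s,y)=e^{m'(s)y-\sqrt2d(s)}\,u(s,m(s)+A+y)
\end{equation}
satisfies
\begin{equation}\label{eq:weq}
\partial_sw=\tfrac12\Delta w+\Big(|d''(s)|\,y-\tfrac12d'(s)^2-\phi*u(s,m(s)+A+y)\Big)w .
\end{equation}
The terms caused by the curvature of the frame are controlled by
\[
\cE(t)=\int_0^t\big(|d''(s)|J(s)+d'(s)^2\big)ds,\qquad\text{where }J(s)=\inf_{r\ge1}\{r+sb(r)\}\ge2\sqrt s .
\]

\begin{lem}\label{lem:E}
We have $\cE(t)=o(d(t))$. If $V(y)=O(y^{-\alpha})$ for some $\alpha>1$, then $\cE$ is bounded.
\end{lem}
\begin{proof}
Since $b\to0$, for each $\epsilon>0$ we have $J(s)\le C_\epsilon+\epsilon s$. Also $\int_0^t|d''|\le1/4$ and $\int_0^ts|d''(s)|ds\le d(t)$. As $d'\to0$ and $d\to\infty$, we have $\int_0^td'^2=o(d(t))$. This proves the first claim.

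For the second we may take $\alpha\in(1,2)$, so that $\beta<1/3$. Use $R=r=s^{2/(2+\alpha)}$ in the definitions of $\Lambda_V(s)$ and $J(s)$. For $s\ge1$ this gives $d(s)\le Cs^\beta$ and $J(s)\le Cs^{2/3}$. By concavity $d'(s)\le Cs^{\beta-1}$, which is square integrable at infinity. Finally,
\[
\int_{2^k}^{2^{k+1}}|d''|J\le d'(2^k)J(2^{k+1})\le C2^{k(\beta-1/3)},
\]
which is summable.
\end{proof}

The next proposition turns a lower bound on the competition into an upper bound on $u$.

\begin{prop}\label{prop:upper}
Let $t>0$, let $g\ge0$ be integrable on $[0,t]$, and let $\nu$ be a probability measure on $[0,\infty)$. Suppose that
\[
\phi*u(s,m(s)+y)\ge\bar V(y)-g(s)\quad\forall s\in(0,t],\ y>0,\qquad\text{where }\bar V=\int V(\cdot+N)\,\nu(dN).
\]
Put $\Theta=1+\cE(t)+\int_0^tg+\int\omega\,d\nu$. Then, with $C$ independent of $t$, $g$ and $\nu$, for all $s\in(0,t]$,
\begin{align}
\int_1^zh(y)e^{m'(s)y}u(s,m(s)+y)dy&\le e^{C\Theta}\,\Sigma(z)&&\forall z\ge1,\label{eq:U1}\\
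u(s,m(s)+y)&\le e^{C\Theta-y}&&\forall y\in\R.\label{eq:U2}
\end{align}
\end{prop}
\begin{proof}
Let $w$ be given by \eqref{eq:w} with $A=0$, and let
\[
\bar w(s,y)=\E_y\Big[\exp\Big(\int_0^s\big(|d''(s-r)|B_r-\bar V(B_r)\big)dr\Big)f(B_s);\ \min_{[0,s]}B>0\Big].
\]
Since $\bar V\le V$, we have $\bar w(s,\cdot)\ge S_sf$. By Lemma~\ref{lem:q},
\[
w(s,1)\le Ce^{-\sqrt2d(s)}\le Cq(s)\le C\bar w(s,1).
\]
Also $w(0,\cdot)=0$ on $[0,\infty)$. Apply the Feynman-Kac formula to \eqref{eq:weq}, stopping when $B$ hits $1$, and use the strong Markov property for $\bar w$. This gives
\begin{equation}\label{eq:wbar}
w(s,y)\le Ce^{\int_0^tg}\,\bar w(s,y)\qquad\forall y\ge1 .
\end{equation}

Reversing time and applying H\"older's inequality with weights $\nu$, we get $\log\ip{f_z}{\bar w(s,\cdot)}\le\int\log I_N\,\nu(dN)$, where
\[
I_N=\int_0^1f(x)\,\E_x\Big[\exp\Big(\int_0^s\big(|d''(r)|B_r-V(B_r+N)\big)dr\Big)f_z(B_s);\ \min_{[0,s]}B>0\Big]dx .
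\]
Translate the path by $N$ as in the proof of \eqref{eq:shift}, and pass to the Doob transform. Then
\begin{equation}\label{eq:IN}
I_N\le\int_N^{N+1}h(x)^2\,\E_x\Big[\exp\Big(\int_0^s|d''(r)|(Y_r-N)dr\Big);\ Y_s\le N+z\Big]dx .
\end{equation}

Conditionally on $\{Y_s\le N+z\}$, the process $Y$ is driven by a Brownian motion $\tilde B$. Its drift at time $r<s$ and position $y$ is
\[
b(y)+\partial_y\log\P_y(Y_{s-r}\le N+z)\le b(y).
\]
Let $j\ge1$. We have $Y_0\le N+j$, and above the level $N+j$ the drift is at most $b(j)$. Considering the last time before $r$ at which $Y\le N+j$, we find $Y_r-N\le j+rb(j)+2\max_{[0,r]}|\tilde B|$. Optimising over $j$ gives
\[
\int_0^s|d''(r)|(Y_r-N)dr\le\int_0^s|d''|J+F,\qquad F:=2\int_0^s|d''(r)|\max_{[0,r]}|\tilde B|\,dr .
\]
By Doob's inequality, the mean of $F$ is at most $4\int_0^s|d''(r)|\sqrt r\,dr\le2\int_0^s|d''|J$. Adding a function $\psi$ with $\psi(0)=0$ to $\tilde B$ changes $F$ by at most
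\[
2\int_0^s|d''(r)|\int_0^r|\psi'|\,dr\le2\int_0^sd'|\psi'|\le2\|d'\|_{L^2(0,s)}\|\psi'\|_{L^2(0,s)} .
\]
So by \eqref{eq:conc}, the exponential in \eqref{eq:IN} has conditional expectation at most $e^{3\cE(s)}$. By \eqref{eq:J} and the subadditivity of $\omega$,
\[
I_N\le e^{3\cE(s)}\ip{f_{N+1}}{S_sf_{N+z}}\le Ce^{3\cE(s)+2\omega(N)}\,\Sigma(z)\,q(s).
\]
Together with \eqref{eq:wbar} and $q(s)\le Ce^{-\sqrt2d(s)}$, this proves \eqref{eq:U1}.

We have $m'>1.1$, $h\ge1$ on $[1,\infty)$, and $\Sigma(z)\le Ce^{z/10}$. Hence
\[
\int_k^{k+1}u(s,m(s)+y)dy\le e^{C\Theta-k}
\]
for integers $k\ge1$. The same holds for $k\le0$ because $u\le M$. For $s>1$, \eqref{eq:U2} follows from these bounds at time $s-1$ and \eqref{eq:FK}. For $s\le1$, \eqref{eq:FK} gives $u(s,x)\le C\P_x(B_s\le0)\le Ce^{-x}$, which suffices as $m(s)\ge0$.
\end{proof}

Define the \emph{lag} $D(t)$ to be the least integer $D\ge1$ such that
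\[
u(s,x)\ge m^*\qquad\text{whenever }s\le t\text{ and }0\le x\le m(s)-D .
\]
It is finite, since the condition is vacuous for $D>m(t)$. The next proposition turns an upper bound on the competition into a bound on the lag.

\begin{prop}\label{prop:lower}
Let $t>0$ and $s_0\ge A\ge1$. Let $W\ge0$ be bounded, and let $g\ge0$. Suppose that
\[
\phi*u(s,m(s)+A+y)\le V(y)+W(y)+g(s)\qquad\forall s\in[s_0,t],\ y>0,
\]
and that $\ip{\gamma_s}W\le K$ for all $s\in(0,t]$. Then, with $C_0$ as in Lemma~\ref{lem:grow} and $C$ independent of $t,s_0,A,W,g,K$,
\[
D(t)\le C\Big(s_0+\cE(t)+\int_0^tg\Big)+\sqrt2\,C_0K .
\]
\end{prop}
\begin{proof}
Let $w$ be as in \eqref{eq:w}. By \eqref{eq:FK} and the Gaussian density, $u(s_0,x)\ge e^{-Cs_0}$ for $0\le x\le4s_0$. Since $m(s_0)+A+1\le4s_0$, this gives $w(s_0,\cdot)\ge e^{-Cs_0}f$ on $(0,\infty)$.

On $y>0$ the term $|d''|y$ in \eqref{eq:weq} is non-negative. So for $s\in[s_0,t]$, the Feynman-Kac formula and \eqref{eq:Jensen} give
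\[
\ip f{w(s,\cdot)}\ge e^{-Cs_0-\cE(t)-\int_0^tg}\,\ip f{S^{V+W}_{s-s_0}f}\ge e^{-Cs_0-\cE(t)-\int_0^tg-K}\,q(s-s_0).
\]
Now $q(s-s_0)\ge q(t_0+s)=q(t_0)e^{-\sqrt2d(s)}$. Hence for some $y\in[0,1]$,
\[
u(s,m(s)+A+y)\ge e^{-K'},\qquad K':=Cs_0+\cE(t)+\int_0^tg+K .
\]
By Lemma~\ref{lem:grow}, $u(s',m(s))\ge m^*$ whenever $s'\ge s+T_1$, where $T_1=C_0(1+K')+A+1$.

Let $D'=\max(\sqrt2T_1,\sqrt2T_0+2s_0)$. Suppose that $s'\le t$ and $0\le x\le m(s')-D'$. If $x\ge m(s_0)$, then $x=m(s)$ for some $s\in[s_0,t]$, and $s'-s\ge D'/\sqrt2\ge T_1$. If $x<m(s_0)$, then $s'\ge D'/\sqrt2\ge T_0+x$. In both cases $u(s',x)\ge m^*$. Therefore $D(t)\le D'+1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:iff}}\label{sec:iff}
Take $V=0$. Then $h(y)=y$, $\cE$ is bounded, and $m(s)=\sqrt2s-\frac3{2\sqrt2}\log s+O(1)$. For every kernel, Proposition~\ref{prop:upper} applies with $g=0$ and $\nu=\delta_0$. So there is a constant $A\ge1$ such that for all $s>0$, $y\in\R$ and $z\ge1$,
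\begin{equation}\label{eq:free}
u(s,m(s)+y)\le e^{A-y},\qquad\int_1^zy\,e^{m'(s)y}u(s,m(s)+y)dy\le Cz^3 .
\end{equation}
Note also that $\int_0^\infty x^2\phi(x)dx=2\int_0^\infty y\Phi(y)dy$.

Suppose first that this integral is finite. By \eqref{eq:free} and $u\le M$,
\[
\phi*u(s,m(s)+A+y)\le W(y):=M\Phi(y)+W_0(y).
\]
Since $W_0(y)\le\Phi(y/2)+e^{-y/2}$, Lemma~\ref{lem:occ} gives $\ip{\gamma_s}W\le C\int_0^\infty yW(y)dy<\infty$. By Proposition~\ref{prop:lower} with $s_0=A$ and $g=0$, the lag $D(t)$ is bounded. Together with \eqref{eq:free}, this shows that the front is at $m(t)+O(1)$.

Conversely, suppose there are $K,\delta>0$ such that $u(s,\cdot)\ge\delta$ on $[0,m(s)-K]$ for all large $s$. It remains to show that $\int_0^\infty y\Phi(y)dy<\infty$. The function $v(s,y)=e^{\sqrt2y}u(s,m(s)+y)$ satisfies $0\le v\le Me^{\sqrt2y}$ and
\[
\partial_sv=\tfrac12\Delta v-d'(s)(v_y-\sqrt2v)-\phi*u(s,m(s)+y)\,v .
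\]
For large $s$ we have $\phi*u(s,m(s)+y)\ge\delta(\Phi(y+K)-\Phi(m(s)+y))$.

Let $\bar v$ be a subsequential weak-$*$ limit in $L^\infty_{\rm loc}(\R)$ of $n^{-1}\int_n^{2n}v(s,\cdot)ds$. Since $d'\to0$ and $m\to\infty$, testing the equation against non-negative compactly supported functions shows that
\[
\bar v''\ge2\delta\,\Phi(\cdot+K)\,\bar v
\]
in the sense of distributions. Thus $\bar v$ is convex. As $\delta e^{\sqrt2y}\le\bar v(y)\le Me^{\sqrt2y}$ for $y\le-K$, it follows that $\bar v(y)\ge c(y+K)$ for $y\ge-K$.

On the other hand, \eqref{eq:free} gives $\int_1^zy\bar v(y)dy\le Cz^3$. By convexity, $\bar v'$ is then bounded, so $\bar v''$ has finite total mass. Hence $\int_{-K}^\infty(y+K)\Phi(y+K)dy<\infty$, as required.\qed

\section{Proofs of Theorems~\ref{thm:bounded} and~\ref{thm:general}}\label{sec:general}
In this section $V=\rho\Phi$ for some $\rho\in(0,1]$, and $d$, $m$, $\omega$, $\cE$ and $D$ refer to this potential. We fix $x_-\in\{0,-\infty\}$, allowing $x_-=-\infty$ only for front-like data. Let $g_0=\Phi$ if $x_-=0$, and $g_0=0$ otherwise. Both theorems follow from the next result.

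\begin{prop}\label{prop:boot}
Let $\rho'\ge1$ and $T\ge0$, and let $\nu$ be a probability measure on $[0,\infty)$ with $\int\omega\,d\nu<\infty$. Suppose that
\begin{equation}\label{eq:hyp}
\rho\,\nu([0,r])\le u(s,x)\le\rho'+M\nu((r,\infty))
\end{equation}
whenever $T\le s\le t$, $r\ge0$ and $x=m(s)-D(t)-r\ge x_-$. Put $\kappa=\rho'/\rho-1$ and $\Theta_0(t)=1+\cE(t)+\int_0^tg_0$. Then for all $t>0$ and $y\in\R$,
\[
D(t)\le C\Theta_0(t)+4C_0\kappa\,d(t),\qquad u(t,m(t)+y)\le e^{C\Theta_0(t)+C\omega(D(t))-y}.
\]
\end{prop}
\begin{proof}
Fix $t$, and write $D=D(t)$ and $\Theta=\Theta_0(t)+\omega(D)$. For $s\in[T,t]$, the lower bound in \eqref{eq:hyp} implies that for all $x\in\R$,
\[
u(s,x)\ge\rho\int\1_{\{x\le m(s)-D-N\}}\nu(dN)-\1_{\{x<x_-\}} .
\]
Convolve with $\phi$ and use $m(s)\ge s$. For $y>0$ this gives
\[
\phi*u(s,m(s)+y)\ge\int V(y+D+N)\,\nu(dN)-g_0(s).
\]
We apply Proposition~\ref{prop:upper} with $g=g_0+\1_{[0,T]}$ and with $\nu$ translated by $D$. By subadditivity, $\int\omega(D+N)\nu(dN)\le\omega(D)+C$. So there is $A=C\Theta\ge1$ such that
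\[
u(s,m(s)+A+z)\le e^{-z}\qquad\forall s\in(0,t],\ z\in\R .
\]
This proves the second claim.

Combine this with $u\le M$ and the upper bound in \eqref{eq:hyp}. For $s\in[T,t]$ and $x=m(s)+A+z$, we obtain
\[
u(s,x)\le\rho'\1_{\{z\le0\}}+M\int\1_{\{-A-D-N\le z\le0\}}\nu(dN)+e^{-z}\1_{\{z>0\}}+M\1_{\{x<x_-\}} .
\]
Hence $\phi*u(s,m(s)+A+y)\le V(y)+W(y)+Mg_0(s)$ for $y>0$, where
\[
W=\kappa V+\frac M\rho\int\big(V-V(\cdot+A+D+N)\big)\nu(dN)+W_0 .
\]
By Lemma~\ref{lem:occ}, the subadditivity of $\omega$, and $\omega(A)\le CA$, for $s\le t$ we have
\[
\ip{\gamma_s}W\le\kappa\sqrt2\,d(t)+C\Theta .
\]
Proposition~\ref{prop:lower} with $s_0=A+T$ now gives
\[
D\le C\Theta_0(t)+C\omega(D)+2C_0\kappa\,d(t).
\]
Since $\omega(N)=o(N)$, the term $C\omega(D)$ is at most $D/2$ plus a constant. The first claim follows.
\end{proof}

To verify \eqref{eq:hyp}, we use the following observation.

\begin{lem}\label{lem:box}
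If $2T_0\le s\le t$, $r>0$ and $x=m(s)-D(t)-r\ge x_-$, then $(s,x)$ is $\frac16\min(r,s)$-deep.
\end{lem}
\begin{proof}
Let $r'=\frac16\min(r,s)$, so that $s\ge r'+1$. Take $s'\in[s-r',s]$ and $|x'-x|\le r'$. Since $m'\le\sqrt2$, we have $x'\le m(s')-D(t)$. So $u(s',x')\ge m^*$ if $x'\ge0$. If $x'<0$, then either $|x'|\le s/6$ or $u_0$ is front-like. As $s'\ge5s/6\ge T_0+s/6$, Lemma~\ref{lem:grow} gives $u(s',x')\ge m^*$ in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
We may assume that $\alpha\in(1,2)$. Take $\rho=\rho'=1$, $x_-=0$ and $T=2T_0$. If $x=m(s)-D(t)-r\ge0$, then $r\le\sqrt2s$. Since $\Psi(r)=O(1/r)$, Lemmas~\ref{lem:deep} and~\ref{lem:box} give a constant $K$ such that
\begin{equation}\label{eq:rate}
|u(s,x)-1|\le Kr^{-2/3}\qquad\text{for }T\le s\le t .
\end{equation}
So \eqref{eq:hyp} holds with $\nu((r,\infty))=\min(1,Kr^{-2/3})$. We have $\int\omega\,d\nu<\infty$ because $\omega(N)=O(N^{1/2})$.

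Here $\kappa=0$, and $\Theta_0$ is bounded by Lemma~\ref{lem:E} and the integrability of $\Phi$. By Proposition~\ref{prop:boot}, $D(t)$ is bounded and $u(t,m(t)+y)\le Ce^{-y}$. Since $m=X+O(1)$, these facts and \eqref{eq:rate} prove the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $x_-=-\infty$ if $u_0$ is front-like, and $x_-=0$ otherwise. By H\"older's inequality, $p_t^\Phi\le p_t^{\rho\Phi}\le(p_t^\Phi)^\rho(p_t^0)^{1-\rho}$. Hence for large $t$,
\[
\rho\,\ell(t)-C\le\sqrt2\,d(t)\le\ell(t)+C .
\]
Our assumption and Lemma~\ref{lem:E} then give $\Theta_0=o(\ell)$.

Suppose that \eqref{eq:hyp} holds. Proposition~\ref{prop:boot} gives $D(t)\le(4C_0\kappa+o(1))d(t)$, so that $\omega(D(t))=o(\ell(t))$. By the second bound of that proposition, for every $\delta>0$ the front lies between
\begin{equation}\label{eq:between}
\sqrt2t-\frac{1+4C_0\kappa+\delta}{\sqrt2}\,\ell(t)\qquad\text{and}\qquad\sqrt2t-\frac{\rho-\delta}{\sqrt2}\,\ell(t).
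\end{equation}
For any kernel, \eqref{eq:hyp} holds with $\rho=m^*$, $\rho'=M$, $\nu=\delta_0$ and $T=T_0$. This proves the first statement.

Now assume \eqref{eq:S}, and let $\epsilon\in(0,1)$. By Lemmas~\ref{lem:deep} and~\ref{lem:box}, \eqref{eq:hyp} holds with $\rho=1-\epsilon$, $\rho'=1+\epsilon$, $\nu=\delta_{r_0}$ and $T=r_0$, for $r_0$ large enough. The constant $C_0$ does not depend on $\epsilon$. So letting $\epsilon,\delta\to0$ in \eqref{eq:between} shows that any $c_1<1/\sqrt2<c_2$ may be used.

Finally, given $c_2>1/\sqrt2$, for small $\epsilon$ we have $m(t)-D(t)-(\sqrt2t-c_2\ell(t))\to\infty$. Lemmas~\ref{lem:deep} and~\ref{lem:box} then give the uniform convergence to $1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:power}}\label{sec:power}
We first compute $\ell_V$ for the model potential $V_a(y)=a(y+y_0)^{-\alpha}$, where $y_0=a^{1/\alpha}$.

\begin{prop}\label{prop:model}
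If $\alpha\in(0,2)$, then $\ell_{V_a}(t)=\sqrt2d_*(t)+O(\log t)$. If $\alpha\in(1,2]$, then $\ell_{V_a}(t)=\sqrt2d_*(t)+O(1)$.
\end{prop}
\begin{proof}
Suppose first that $\alpha=2$, and let $\theta=\sqrt{1/4+2a}$. The heat kernel of $\frac12\Delta-ay^{-2}$ on $(0,\infty)$ is
\[
t^{-1}\sqrt{xy}\,e^{-(x^2+y^2)/(2t)}I_\theta(xy/t),
\]
where $I_\theta$ is the modified Bessel function. At fixed points it is of order $t^{-1-\theta}$. By monotonicity in the potential and in the domain, $p_t^{V_a}(1,1)$ lies between its values at $(1,1)$ and at $(1+y_0,1+y_0)$. So $\ell_{V_a}(t)=(1+\theta)\log t+O(1)$.

Now let $\alpha<2$. We have $\int_0^1\sqrt{z^{-\alpha}-1}\,dz=\frac{\sqrt\pi}2\Gamma(\frac1\alpha-\frac12)/\Gamma(\frac1\alpha)$. Writing $E=V_a(R)$, we obtain
\begin{equation}\label{eq:action}
2\cI(R)=K_\alpha\,a^{1/\alpha}E^{\frac12-\frac1\alpha}+O(1),\qquad K_\alpha=\sqrt{2\pi}\,\frac{\Gamma(\frac1\alpha-\frac12)}{\Gamma(\frac1\alpha)} .
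\end{equation}
Let $F(x)=x+K_\alpha a^{1/\alpha}x^{1/2-1/\alpha}$ for $x>0$. Then $F''>0$, and differentiation gives $\min F=\sqrt2c_\alpha a^{2/(2+\alpha)}$. With $E=t^{\beta-1}x$ we have $tE+2\cI(R)=t^\beta F(x)+O(1)$. The first claim now follows from Proposition~\ref{prop:Lambda}.

It remains to treat $\alpha\in(1,2)$. For $k>0$ let $Q=2V_a-k^2$. Let $\psi_k$ solve $\psi''=Q\psi$ with $\psi(0)=0$ and $\psi'(0)=1$, and put
\[
\cN_k(y)=|Q|^{1/2}\psi_k^2+|Q|^{-1/2}\psi_k'^2 .
\]
Since $V_a$ is non-negative and integrable, the classical eigenfunction expansion \cite[Chapter V]{Tit} reads
\begin{equation}\label{eq:spec}
p_t^{V_a}(1,1)=\frac2\pi\int_0^\infty e^{-k^2t/2}\,\psi_k(1)^2\,\frac{k\,dk}{\cN_k(\infty)} .
\end{equation}
For small $k$, let $R\asymp k^{-2/\alpha}$ be the zero of $Q$. We claim that $\cN_k(\infty)\asymp e^{2\cI(R)}$ as $k\to0$. We use the Liouville--Green method \cite[Chapter 6]{Olv}.

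We have $|Q'|\asymp(1+y)^{-1-\alpha}$ and $|Q''|\asymp(1+y)^{-2-\alpha}$. Also
\[
|Q|\asymp\begin{cases}(1+y)^{-\alpha}&\text{on }[0,R/2],\\ R^{-1-\alpha}|y-R|&\text{on }[R/2,2R],\\ R^{-\alpha}&\text{on }[2R,\infty).\end{cases}
\]
Let $\delta=KR^{(1+\alpha)/3}=o(R)$ and $\Omega=[y_1,R-\delta]\cup[R+\delta,\infty)$. By the estimates above, we can fix $K$ and $y_1$ so large that, for small $k$,
\[
|Q'|\le|Q|^{3/2}\ \text{ on }\Omega,\qquad\int_\Omega\big(|Q''||Q|^{-3/2}+Q'^2|Q|^{-5/2}\big)dy\le C .
\]
On $\Omega$ put $\varphi=|Q|^{1/4}\psi_k$, and let a dot denote differentiation with respect to $\zeta=\int|Q|^{1/2}dy$. Then
\[
\ddot\varphi=(\operatorname{sgn}Q+\epsilon)\varphi\quad\text{with}\quad\int|\epsilon|d\zeta\le C,\qquad\big|\dot\varphi-|Q|^{-1/4}\psi_k'\big|\le\tfrac14|\varphi| .
\]
In particular, $\varphi^2+\dot\varphi^2\asymp\cN_k$ on $\Omega$. We consider three ranges of $y$.

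On $[y_1,R-\delta]$ we have $\psi_k'\ge\sqrt Q\psi_k>0$, as in Lemma~\ref{lem:h}. So $\varphi,\dot\varphi>0$, and $|\frac d{d\zeta}\log(\varphi+\dot\varphi)-1|\le|\epsilon|$. Since $\cN_k(y_1)\asymp1$ and $\int_{R-\delta}^R\sqrt Q\le C$, we get $\cN_k(R-\delta)\asymp e^{2\cI(R)}$.

On $[R-\delta,R+\delta]$ we have $|Q|\le C\delta^{-2}$, with $|Q|\asymp\delta^{-2}$ at the endpoints. Gronwall's inequality for $\delta^{-1}\psi_k^2+\delta\psi_k'^2$ gives $\cN_k(R+\delta)\asymp\cN_k(R-\delta)$.

On $[R+\delta,\infty)$ we have $|\frac d{d\zeta}\log(\varphi^2+\dot\varphi^2)|\le|\epsilon|$. So $\cN_k(\infty)\asymp\cN_k(R+\delta)$, and the claim is proved.

Fix a small $k_0>0$. The range $k\ge k_0$ contributes $O(e^{-ct})$ to \eqref{eq:spec}, and $\psi_k(1)\asymp1$ for $k\le k_0$. Substitute $k^2/2=t^{\beta-1}x$ and use \eqref{eq:action}. Laplace's method gives
\[
p_t^{V_a}(1,1)\asymp t^{\beta-1}\int_0^{k_0^2t^{1-\beta}/2}e^{-t^\beta F(x)}dx\asymp t^{\beta/2-1}e^{-t^\beta\min F}.
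\]
Since $1-\beta/2=(2+3\alpha)/(2(2+\alpha))$, this is the required estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Let $\epsilon\in(0,a)$. Since $\Phi(r)\sim ar^{-\alpha}$ and $\Phi>0$, for $N$ large enough we have, on $[0,\infty)$,
\[
\Phi(\cdot+N)\le V_{a+\epsilon}\qquad\text{and}\qquad V_{a-\epsilon}(\cdot+N)\le\Phi .
\]
By Lemma~\ref{lem:q}, $\ell_{V_{a-\epsilon}}-O(1)\le\ell\le\ell_{V_{a+\epsilon}}+O(1)$. Letting $\epsilon\to0$ and using Proposition~\ref{prop:model}, we get $\ell\sim\sqrt2d_*$. Moreover $\int_0^t\Phi=o(\ell(t))$: the integral is bounded for $\alpha>1$, and for $\alpha\le1$ it is $O(t^{1-\alpha}\log t)$, where $1-\alpha<\beta$. Theorem~\ref{thm:general} now gives the first statement.

Under the additional assumptions, the two displayed inequalities hold with $\epsilon=0$. Hence $\ell=\ell_{V_a}+O(1)=\sqrt2d_*+O(1)$, and the second statement follows from Theorem~\ref{thm:bounded}.
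\end{proof}

\end{document}
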